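\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\L{\Lambda}
\renewcommand\H{\mathrm{H}}
\newcommand\bA{\mathbb{A}}
\newcommand\bV{\mathbb{V}}
\newcommand\C{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\Spf{\mathrm{Spf}\,}
\newcommand\Res{\mathrm{Res}}
\newcommand\Art{\mathrm{Art}}
\newcommand\Der{\mathrm{Der}}
\newcommand\ddef{\mathrm{Def}}
\newcommand\GL{\mathrm{GL}}
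\newcommand\Tor{\mathrm{Tor}}
\newcommand\id{\mathrm{id}}

\begin{document}
\title{Hidden smoothness for arbitrary moduli problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every algebraic stack of finite type, in any characteristic, carries a smooth gerbe which is globally the zero locus of a section of a vector bundle on a smooth higher stack. For a virtually LCI derived stack, the zero locus also recovers the derived structure. There is a corresponding theorem for formal deformation problems, which need not be algebraic. In characteristic $0$, every DGLA with finite-dimensional $\H^1$ has the same deformation functor as a DGLA whose cohomology is finite-dimensional and vanishes above degree $2$. The analogue of this last statement is false in characteristic $p$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Derived deformation theory grew out of two expectations. The first, due to Deligne and Drinfeld, was that deformation problems in characteristic $0$ are governed by DGLAs. This was made into a theorem by Pridham \cite{Pr} and Lurie \cite{Lu}, and \cite{Pr} also gives a framework valid in all characteristics. The second was the hidden smoothness principle of \cite[\S 1.4]{Ko1}: a singular moduli space should be the truncation of a derived space with finite-dimensional tangent complex, in the best case the zero locus of a section of a vector bundle on something smooth.

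The first statement does not give the second. The natural DGLA of a singular variety is built from its cotangent complex, which is perfect only for local complete intersections \cite{Av}. Finite models have instead come from projective embeddings and quotient presentations, as for the derived Quot schemes of \cite{CFK}. These methods need enough vector bundles, which a general stack does not have \cite{To}. A related difficulty in symplectic geometry is addressed by the global Kuranishi charts of \cite{AMS}.

In this paper, we show that hidden smoothness always holds, globally and in the form of a zero locus, provided that objects may acquire extra automorphisms. For any algebraic stack $X$ of finite type, Theorem \ref{main} gives a diagram
$$
X \longleftarrow \{s=0\} \subset Y.
$$
Here $Y$ is a smooth higher Artin stack, $s$ is a section of a vector bundle on $Y$, and the map to $X$ is a smooth gerbe. In particular, the zero locus has the same geometric points as $X$, the same isomorphism classes of deformations, and the same singularities. No quotient presentation, separation condition or reductivity is assumed.

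The idea is to thicken the points of $X$. If an atlas $U$ of $X$ is embedded in an affine space $P$, then the derived fibres of $U\to P$ are finite derived schemes, given by Koszul complexes, equipped with maps to $X$. Although points of $X$ are obstructed, these thickened points are not. Their moduli stack is therefore smooth, and the universal family is a closed substack which is a gerbe over $X$.

Section \ref{prelim} contains the results we need on gerbes, linear stacks and Weil restriction. These are of a standard kind; compare \cite{HLP} and \cite{KR}.

Section \ref{global} constructs the ambient stack and proves Theorem \ref{main}. The use of all local embeddings at once goes back to the intrinsic normal cone of \cite{BF}, and stacks of local charts appear in \cite{HHR}. The new point is that the ambient spaces themselves glue to form a smooth Artin stack. We also deduce that any coherent sheaf becomes a quotient of a vector bundle on a smooth gerbe (Corollary \ref{resn}).

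Section \ref{formal} treats formal problems, in any characteristic. If a deformation groupoid has finite-dimensional spaces of tangent vectors and infinitesimal automorphisms, then its functor of isomorphism classes comes from a derived deformation functor with finite-dimensional cohomology and a single obstruction space (Theorem \ref{local}).

In Section \ref{infinite}, we remove the hypothesis on automorphisms in characteristic $0$ (Theorem \ref{dgla}), using the Lie $\infty$-algebroids of \cite{LLS} and \cite{LL}. Proposition \ref{charp} shows that it cannot be removed in characteristic $p$.

These results do not preserve automorphism groups. For the global theorem this is unavoidable (Example \ref{needgerbe}). We do not settle whether a formal deformation groupoid always has an enhancement with finite-dimensional cohomology and unchanged automorphisms. For a classical stack, the derived structure we construct depends on choices, so we make no claims about enumerative invariants.

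\section{Gerbes and Weil restriction}\label{prelim}

\subsection{Conventions}

Fix a Noetherian ring $\L$. Algebras are simplicial commutative $\L$-algebras, and tensor products and fibre products are derived. A stack is a $D^-$-stack for the \'etale topology, and an Artin stack is one which is $n$-geometric for some $n$ \cite{TV}; we call $n$ its level. A morphism is Artin if its base changes to affine schemes are Artin of bounded level. Classical algebraic stacks are regarded as Artin stacks with discrete atlases. The relative dimension of a smooth morphism is the Euler characteristic of its cotangent complex.

A \emph{cover} is an effective epimorphism, that is, a morphism along which points lift \'etale locally. We will often use the following consequence of \cite[\S 1.3.4]{TV}.
\begin{itemize}
\item[(Q)] If $P\to Y$ is a cover, $P$ is Artin, and the projection $P\by_YP\to P$ is smooth and Artin, then $Y$ is Artin and $P\to Y$ is smooth.
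\end{itemize}

\begin{definition}
A \emph{smooth gerbe} is a smooth Artin morphism $X'\to X$ such that both $X'\to X$ and the diagonal $X'\to X'\by_XX'$ are covers.
\end{definition}

Smooth gerbes are stable under composition and base change. If $B$ is a strictly henselian local ring, then $X'(B)\to X(B)$ has non-empty connected fibres, so it is bijective on $\pi_0$.

\subsection{Linear stacks}

\begin{definition}
Given a connective perfect complex $M$ on a quasi-compact Artin stack $S$, let $\bV(M)$ be the $S$-stack whose points over $\Spec B\to S$ form the space $\Omega^\infty(M\ten B)$.
\end{definition}

\begin{lemma}\label{linear}
The morphism $\bV(M)\to S$ is smooth and Artin. If a morphism $M\to M'$ of connective perfect complexes is surjective on $\pi_0$, then $\bV(M)\to\bV(M')$ is a smooth cover.
\end{lemma}
\begin{proof}
We may assume that $S$ is affine, and use induction on the Tor-amplitude of $M$. In amplitude $0$ we have a vector bundle. Otherwise, choose $\cO^q\to M$ surjective on $\pi_0$. Its fibre $M''$ is connective of smaller amplitude, and $\bA^q_S\to\bV(M)$ is a cover whose self-product is $\bA^q_S\by_S\bV(M'')$, so (Q) applies. The map in the second statement is a torsor for the linear stack of the fibre of $M\to M'$.
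\end{proof}

\begin{lemma}\label{generators}
Assume that $\pi_0M$ is locally generated by $r$ elements. Let $S'\to S$ classify pairs $(V,\varphi)$, where $V$ is a vector bundle of rank $r$ and $\varphi:V\to M$ is surjective on $\pi_0$. Then $S'\to S$ is a smooth gerbe.
\end{lemma}
\begin{proof}
The stack $S'$ is open in the linear stack $\bV(V^\vee\ten M)$ over $S\by B\GL_r$, so it is smooth and Artin over $S$. It covers $S$ by hypothesis.

Take two pairs $(V,\varphi)$ and $(V',\varphi')$ over $B$, and a point of $\Spec B$ with residue field $\kappa$. Since $V$ is projective, homotopy classes of maps out of $V$ are determined on $\pi_0$. Choose $\alpha:V\to V'$ with $\varphi'\alpha\simeq\varphi$. The two surjections onto $\pi_0(M\ten\kappa)$ have sources of equal dimension, so they differ by an isomorphism $\beta:V\ten\kappa\to V'\ten\kappa$. Then $\beta-\alpha\ten\kappa$ takes values in the kernel of $V'\ten\kappa\to\pi_0(M\ten\kappa)$, which is spanned by the image of $\ker(\pi_0\varphi')$. Near the given point, we may therefore add to $\alpha$ a map into $\ker(\pi_0\varphi')$ which makes it invertible. Thus the two pairs are locally equivalent.
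\end{proof}

\subsection{Weil restriction}

\begin{definition}
A morphism $T=\Spec C\to S=\Spec B$ is a \emph{perfect immersion} if $\pi_0B\to\pi_0C$ is surjective and $C$ is a perfect $B$-module. For a $T$-stack $W$, define the $S$-stack $\Res(W)$ by
$$
\Res(W)(S')=\mathrm{Map}_T(T\by_SS',W).
$$
\end{definition}

Every affine \'etale $T$-scheme extends to an affine \'etale $S$-scheme. This follows from \cite[Tag 04D1]{St}, since \'etale algebras depend only on $\pi_0$.

\begin{lemma}\label{weil}
If $W\to T$ is smooth and Artin, then so is $\Res(W)\to S$.
\end{lemma}
\begin{proof}
The functor $\Res$ preserves limits and commutes with base change in $S$. For affine $S'\to S$, write $T'=T\by_SS'$. An affine \'etale covering family of $T'$ extends to $S'$, and covers $S'$ once we add $S'\setminus T'$. Hence $\Res$ preserves non-empty covering families.

First assume that $W$ is affine and \'etale over $T$. Extend it to an affine \'etale $S$-scheme, and let $W^+$ be the disjoint union of that scheme with $S\setminus T$. Then $W^+\by_ST=W$, giving a map $W^+\to\Res(W)$. A map $T'\to W$ has open graph in $W\by_TT'$. Removing the complement of this graph from $W^+\by_SS'$ gives an \'etale cover of $S'$ on which the map lifts to $W^+$. Thus $W^+\to\Res(W)$ is a cover. Its self-product is the open subscheme of $W^+\by_SW^+$ obtained by removing the complement of the diagonal in $W\by_TW$. So $\Res(W)$ is an \'etale algebraic space over $S$.

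Next assume that $W$ is affine and \'etale over $\bA^q_T$. The previous case, applied after base change, shows that $\Res(W)$ is \'etale over $\Res(\bA^q_T)=\bV(C^q)$. Now use Lemma \ref{linear}.

In general, choose a non-empty smooth covering family $W_a\to W$ with each $W_a$ as in the previous paragraph. The base change of $\Res(W_a)\to\Res(W)$ to an affine $S'$ is the Weil restriction of $W_a\by_WT'$. If $W$ is affine, we may take the $W_a$ to be open in $W$, and the first case applies to this base change. Otherwise $W_a\by_WT'$ has smaller level than $W$, and we use induction. Thus the stacks $\Res(W_a)$ form a smooth covering family of $\Res(W)$, and (Q) applies. At each stage, the level is bounded in terms of that of $W$ and the Tor-amplitude of $C$.
\end{proof}

\section{Global Kuranishi charts}\label{global}

\subsection{The ambient stack}

Let $X$ be an Artin stack.

\begin{definition}\label{Edef}
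For affine $S$, let $\cE(S)$ be the space of pairs $(T,f)$, where $T\to S$ is a perfect immersion and $f:T\to X$ is a morphism. We allow $T$ to be empty. Let $\cE^+(S)$ be the space of such pairs together with a section $\sigma:S\to T$. Define $\cE^+\to X$ by $(T,f,\sigma)\mapsto f\sigma$.
\end{definition}

Both $\cE$ and $\cE^+$ are stacks, by \'etale descent. If $S\to\cE$ classifies $(T,f)$, then $\cE^+\by_{\cE}S\simeq T$ over $X$.

\begin{definition}\label{chart}
A \emph{chart} for $X$ is a diagram
$$
P=\bA^N\xleftarrow{\ i\ }U\xrightarrow{\ p\ }X
$$
in which $i$ is a perfect immersion and $p$ is a smooth cover of constant relative dimension $d$. It determines a morphism $P\to\cE$. Let $Y_1\subset\cE$ be the image of this morphism, and set $X_1=\cE^+\by_{\cE}Y_1$.
\end{definition}

\begin{proposition}\label{ambient}
The stack $Y_1$ is a smooth Artin stack over $\L$, and $P\to Y_1$ is a smooth cover. The morphism $X_1\to Y_1$ is a closed immersion with perfect structure sheaf, and $X_1\to X$ is a smooth cover.
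\end{proposition}
\begin{proof}
We show that the first projection from $P\by_{Y_1}P=P\by_{\cE}P$ to $P$ is smooth and Artin. For $x:S\to P$, write $T_x=S\by_PU$. A point of $P\by_{\cE}P$ over $x$ consists of $x':S\to P$ and an equivalence $\phi:T_x\to T_{x'}$ over $S$ and $X$.

Let $W\to P$ be the stack obtained by dropping the condition that $\phi$ be an equivalence. A point of $W$ over $x$ then consists of
\begin{enumerate}
\item a lift $g:T_x\to U$ of the given morphism $T_x\to X$;
\item a point $x'\in P(S)$, with a homotopy $x'|_{T_x}\simeq ig$ in $P(T_x)$.
\end{enumerate}
Writing $\Res$ for Weil restriction along $U\to P$, this says that
$$
W\simeq\Res(U\by_XU)\by_{\bV(\cO_U^N)}\bV(\cO_P^N).
$$
The first factor is smooth and Artin over $P$ by Lemma \ref{weil}, and $\bV(\cO_P^N)\to\bV(\cO_U^N)$ is smooth by Lemma \ref{linear}. Hence $W\to P$ is smooth and Artin. Since $\phi$ induces a morphism of perfect complexes on $S$, the locus in $W$ where it is an equivalence is open.

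Now (Q) gives the statements about $Y_1$. Since $X_1\by_{Y_1}P\simeq U$, the map $X_1\to Y_1$ is a closed immersion with perfect structure sheaf, and $U\to X_1$ is a smooth cover. The composite $U\to X_1\to X$ is $p$, so $X_1\to X$ is a smooth cover.
\end{proof}

\begin{example}
If $X=U=\Spec\L$ is the origin in $\bA^1$, then $Y_1$ classifies virtual Cartier divisors. By \cite{KR} it is $[\bA^1/\mathbb{G}_m]$, and $X_1=B\mathbb{G}_m$.
\end{example}

\subsection{Comparing embeddings}

The next lemma is the usual \'etale-local uniqueness of embeddings, with the subscheme allowed to be derived.

\begin{lemma}\label{twoemb}
Let $V\to P_1$ and $V\to P_2$ be closed immersions into smooth affine $\L$-schemes of the same relative dimension $n$, and let $v\in V$. Then there are an open neighbourhood $V'$ of $v$ and a factorisation $V'\to P_3\to P_1\by P_2$, with $P_3$ affine, such that for $j=1,2$ the map $P_3\to P_j$ is \'etale and $V'\simeq V\by_{P_j}P_3$.
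\end{lemma}
\begin{proof}
Let $\Omega_j$ be the fibre of $\Omega_{P_j/\L}$ at $v$. Let $D\subset\Omega_1\oplus\Omega_2$ be spanned by the differentials of functions vanishing on the truncation of $V$. Since both maps from $V$ are closed immersions, $D$ surjects onto both $\Omega_1$ and $\Omega_2$. The kernels of these surjections have equal dimension, so have a common complement. Hence there are functions $h_1,\ldots,h_n$, vanishing on the truncation of $V$, whose differentials at $v$ project to a basis of each $\Omega_j$.

Choosing null-homotopies of the $h_a$ on $V$ gives a map from $V$ to their derived zero locus. By the Jacobian criterion, this locus has an open neighbourhood $P_3$ of $v$ which is \'etale over both $P_j$. Let $V'\subset V$ be the preimage of $P_3$. Then $V'\to V\by_{P_j}P_3$ is an \'etale monomorphism, so an open immersion. The complement of its image is closed in $P_3$ and does not contain $v$. Remove these complements for $j=1,2$, and pass to an affine neighbourhood of $v$.
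\end{proof}

\begin{proposition}\label{gerbe}
The morphism $X_1\to X$ is a smooth gerbe.
\end{proposition}
\begin{proof}
It remains to show that the diagonal is a cover. Since $U\by_XU$ covers $X_1\by_XX_1$, it suffices to take an affine $V$ smooth over $U\by_XU$, and show that $V\to X_1\by_XX_1$ lifts to $X_1$ near any point $v\in V$.

The two projections $q_1,q_2:V\to U$ are smooth. They have the same relative dimension $e$ at $v$, because $p$ has constant relative dimension. After shrinking $V$, each $q_j$ factors through an \'etale map $V\to U\by\bA^e$, which extends to an affine \'etale $P_j\to P\by\bA^e$. Thus $V\simeq U\by_PP_j$ via $q_j$, and each $P_j$ is smooth of dimension $N+e$.

Apply Lemma \ref{twoemb}. We obtain a perfect immersion $V'\to P_3$ and two cartesian squares
$$
\begin{array}{ccc}
V'&\xrightarrow{\ q_j\ }&U\\
\downarrow&&\downarrow\\
P_3&\longrightarrow&P.
\end{array}
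$$
Regard $V'$ as a scheme over $X$ by means of $pq_1$, which is identified with $pq_2$ by the tautological homotopy. This gives a point of $\cE(P_3)$, and hence a map $V'\to\cE^+$ over $X$. The $j$th square identifies that map, over $X$, with the composite of $q_j$ and $U\to X_1\subset\cE^+$. The two composites are therefore homotopic over $X$, which gives the required lift.
\end{proof}

\subsection{The main theorem}

We say that an Artin stack is \emph{virtually LCI} if it is locally of finite presentation and its cotangent complex has Tor-amplitude in homological degrees $\le1$. Such stacks are often called quasi-smooth, a term which has a different meaning in \cite{Pr}.

\begin{theorem}\label{main}
Let $X$ be a quasi-compact Artin stack over $\L$.
\begin{enumerate}
\item Assume that $X$ is classical and locally of finite type, and that $\L$ is a quotient of a regular ring. Then there are a smooth quasi-compact Artin stack $Y$ over $\L$ and a section $s$ of a vector bundle on $Y$, such that the classical zero locus of $s$ is a smooth gerbe over $X$.
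\item Assume instead that $X$ is virtually LCI of constant virtual dimension. Then there are such $Y$ and $s$ for which the derived zero locus of $s$ is a smooth gerbe over $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), we may assume that $\L$ is regular. Indeed, if $\L'\to\L$ is a surjection from a regular ring and $(Y,s)$ solves the problem over $\L'$, then the classical zero locus of $s$ lies over $\Spec\L$, and is unchanged by base change to $\L$.

Choose a smooth cover $U\to X$ with $U$ affine. Multiplying its components by affine spaces, we may assume that the relative dimension is constant. Choose a closed immersion $U\to P=\bA^N$. In case (1), $\cO(U)$ is a finitely generated module over the regular ring $\cO(P)$, so is perfect. In case (2), $U\to P$ is a virtually LCI closed immersion of constant virtual codimension $r$, and we may assume $r\ge1$ by increasing $N$. By \cite[Proposition 2.3.8]{KR}, it is locally the derived zero locus of $r$ functions, so $\cO(U)$ is again perfect. Thus we have a chart. Propositions \ref{ambient} and \ref{gerbe} give a smooth gerbe $X_1\to X$ and a closed immersion $X_1\to Y_1$.

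Let $J$ be the fibre of $\cO_{Y_1}\to\cO_{X_1}$, a connective perfect complex. In case (1), choose $r$ so that $\pi_0J$ is locally generated by $r$ elements; in case (2), the codimension $r$ has this property. Let $Y\to Y_1$ be the smooth gerbe of Lemma \ref{generators}, with its universal map $\varphi:V\to J$. Then $Y$ is smooth and quasi-compact, and
$$
X_2:=X_1\by_{Y_1}Y\longrightarrow X
$$
is a smooth gerbe.

The composite $V\to J\to\cO_Y$ is a section $s$ of $V^\vee$; let $Z$ be its derived zero locus. The map $\varphi$ provides a null-homotopy of $s$ on $X_2$, so gives a morphism $X_2\to Z$ over $Y$. This is an equivalence on truncations, because $\varphi$ is surjective on $\pi_0$. In case (1), $X_2$ is smooth over $X$, so is classical, and we are done.

In case (2), we check locally on $Y$ that $X_2\to Z$ is an equivalence. A local presentation of $U$ as the derived zero locus of $r$ functions gives a pair $(V,\varphi)$ for which this holds by construction. By Lemma \ref{generators}, every pair is locally equivalent to one of these.
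\end{proof}

\begin{corollary}\label{resn}
Let $X$ be a quasi-compact classical Artin stack, locally of finite type over a regular ring, and let $M$ be a coherent sheaf on $X$. Then there is a smooth gerbe $X'\to X$ on which the pullback of $M$ is a quotient of a vector bundle.
\end{corollary}
\begin{proof}
Pull $M$ back to $X_1$ and push it forward to $Y_1$. The result is coherent, hence perfect, since $P$ is regular. Apply Lemma \ref{generators}, and restrict the resulting gerbe to $X_1$.
\end{proof}

\begin{example}\label{needgerbe}
The gerbe in Theorem \ref{main} is necessary even for LCI schemes. Let $S$ be the affine plane over a field with doubled origin, and let $M$ be the ideal sheaf of one origin. Every vector bundle on $S$ is pulled back from the plane, as is every map between vector bundles. Hence $M$ is not a quotient of a vector bundle.

Let $X$ be the relative spectrum of the symmetric algebra of $M$, and suppose that $X$ is closed in a smooth Artin stack $Y$. The cotangent complex of $Y$ has Tor-amplitude in degrees $\le0$, and its restriction to $X$ is connective, so that restriction is a vector bundle. It surjects onto $\Omega_X$, whose restriction to the zero section is $\Omega_S\oplus M$. This is a contradiction.
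\end{example}

\section{Formal deformation problems}\label{formal}

From now on, $\L$ is a complete local Noetherian ring with residue field $k$, and $\C_\L$ is the category of local Artinian $\L$-algebras with residue field $k$.

\subsection{Quotients}

Let $\Art_\L$ be the $\infty$-category of algebras $B$ with $\pi_0B\in\C_\L$ and $\pi_*B$ of finite length, and write $\m_B$ for the fibre of $B\to k$. A \emph{formal moduli problem} is a functor $F$ from $\Art_\L$ to spaces such that $F(k)$ is contractible and
$$
F(B'\by_BB'')\simeq F(B')\by_{F(B)}F(B'')
$$
whenever $B'\to B$ is surjective on $\pi_0$. These are the derived deformation functors of \cite[\S 2.3]{Pr}. A morphism $F\to G$ is \emph{smooth} if $F(B')\to F(B)\by_{G(B)}G(B')$ is surjective on $\pi_0$ for all such $B'\to B$.

We use the cohomology groups $\H^j(F)=\pi_iF(k\oplus k[i+j])$ of \cite[\S 1.6]{Pr}, with $k[a]$ in homological degree $a$. Thus $\H^0(F)$ is the tangent space. The relative groups $\H^*(F/G)$ are invariant under base change and fit into the usual long exact sequences. They vanish in positive degrees if and only if $F\to G$ is smooth.

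For a complete local Noetherian $\L$-algebra $A$ with residue field $k$, let $\Spf A$ be the formal moduli problem $B\mapsto\mathrm{Map}_\L(A,B)$. Adjoining a power series variable to $A$ multiplies this space by $\Omega^\infty\m_B$.

\begin{lemma}\label{formalQ}
Let $P\to G$ be a morphism of functors on $\Art_\L$ which is objectwise surjective on $\pi_0$. Assume that $P\by_GP\to P$ is a smooth morphism of formal moduli problems. Then $G$ is a formal moduli problem and $P\to G$ is smooth.
\end{lemma}
\begin{proof}
The space $G(k)$ is connected with contractible loop space, so is contractible. Given a point of $P(B)\by_{G(B)}G(B')$, lift its second component to $P(B')$. We obtain a point of $(P\by_GP)(B)$ with one projection lifted to $B'$, and by smoothness the whole point lifts. This proves the lifting property for $P\to G$.

It follows that
$$
P(B')\by_{P(B)}P(B'')\to G(B')\by_{G(B)}G(B'')
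$$
is surjective on $\pi_0$. Its \v{C}ech nerve is that of $P(B'\by_BB'')\to G(B'\by_BB'')$, because the iterated fibre products of $P$ over $G$ are formal moduli problems. The two targets are the realisations of this nerve, so are equivalent.
\end{proof}

\subsection{Finite-dimensional models}

A \emph{deformation groupoid} $\mathcal{X}$ is a category cofibred in groupoids over $\C_\L$ which is trivial over $k$ and satisfies the Rim--Schlessinger condition. Assume that its tangent space and its space of infinitesimal automorphisms are finite-dimensional. Then $\mathcal{X}$ is presented by a groupoid
$$
s,t:\Spf A_1\rightrightarrows\Spf A,
$$
where $A$ is a hull of $\pi_0\mathcal{X}$, and each of $s,t$ makes $A_1$ a power series ring over $A$ in the same finite number $m$ of variables (\cite{St}, chapter \emph{Formal Deformation Theory}).

\begin{theorem}\label{local}
For such a groupoid $\mathcal{X}$, there is a formal moduli problem $Z$ with the following properties.
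\begin{enumerate}
\item $\H^*(Z)$ is finite-dimensional, and $\H^j(Z)=0$ for $j>1$.
\item For $B\in\C_\L$, there is a natural map $Z(B)\to\mathcal{X}(B)$ with non-empty connected fibres. In particular, $\pi_0Z\cong\pi_0\mathcal{X}$ on $\C_\L$.
\item If $\L$ is regular, then $\dim\H^1(Z)$ is the number of relations in a minimal presentation of the hull $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Cohen's theorem, $\L$ is a quotient of a complete regular local ring $\L'$. We may regard $A$ and $A_1$ as $\L'$-algebras, and restriction from $\Art_{\L'}$ to $\Art_\L$ preserves cohomology. So assume that $\L$ is regular. Write $A=O/I$, with $O=\L[[x_1,\ldots,x_n]]$ and $n$ the dimension of the tangent space. Set $P=\Spf O$, $U=\Spf A$ and $R=\Spf A_1$, with $i:U\to P$ the inclusion.

Since $s$ and $t$ are flat, the nerve of the groupoid is a groupoid object in formal moduli problems. Let $X$ be its objectwise realisation. Then $U\by_XU\simeq R$, and $X$ restricts to $\mathcal{X}$ on $\C_\L$.

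\smallskip
\emph{The ambient space.} As in Definition \ref{Edef}, let $\cE(B)$ be the space of pairs $(C,f)$, where $\Spec C\to\Spec B$ is a non-empty perfect immersion and $f\in X(C)$; note that $C\in\Art_\L$. Let $\cE^+(B)$ consist of such pairs together with a $B$-algebra map $C\to B$. Then $\cE^+(k)\simeq\cE(k)$.

A point $x\in P(B)$ gives $C_x=B\ten_OA$, with a canonical point $u_x\in U(C_x)$. This defines $P\to\cE$, and hence a base point of $\cE(k)$, with underlying algebra $C_0=k\ten_OA$. Let $Y_1(B)$ consist of those components of the fibre of $\cE(B)\to\cE(k)$ which meet the image of $P(B)$.

As in Proposition \ref{ambient}, a point of $(P\by_{Y_1}P)(B)$ consists of $x,x'\in P(B)$, a point $\rho\in R(C_x)$ with source $u_x$, a homotopy $x'|_{C_x}\simeq it(\rho)$, and an identification of these data over $k$ with the identity. The resulting map $C_{x'}\to C_x$ is automatically an equivalence, by Nakayama's lemma.

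For a finitely generated $O$-module $M$, let $\widehat\bV(M)\to P$ have fibre $\Omega^\infty(\m_B\ten_OM)$ over $x\in P(B)$. This is a formal moduli problem, with
$$
\H^{-j}(\widehat\bV(M)/P)=\Tor^O_j(k,M).
$$
Since $O$ is regular, the relative cohomology is finite-dimensional. The fibre of $C_x\to C_0$ is $\m_B\ten_OA$. Choosing coordinates on $R$ over $U$ which vanish on the identity section, we therefore obtain
$$
P\by_{Y_1}P\simeq\widehat\bV(A^m)\by_{\widehat\bV(A^n)}\widehat\bV(O^n),
$$
where the map from the first factor is induced by $it$. The map from the second factor is smooth, with relative cohomology $\Tor^O_*(k,I)^n$.

By Lemma \ref{formalQ}, $Y_1$ is a formal moduli problem and $P\to Y_1$ is smooth. The long exact sequence shows that $\H^*(Y_1)$ is finite-dimensional and lies in degrees $\le0$, with $\dim\H^0(Y_1)\le n$.

\smallskip
\emph{The gerbe.} Set $X_1=\cE^+\by_{\cE}Y_1$. Then $X_1\by_{Y_1}P\simeq U$, so the map $U\to X$ factors through $X_1$, and $U(B)\to X_1(B)$ is surjective on $\pi_0$. We claim that $X_1(B)\to X(B)$ has connected fibres for $B\in\C_\L$. It suffices to lift each arrow $\rho\in R(B)$, from $u$ to $u'$, to a path from $u$ to $u'$ in $X_1(B)$.

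The maps $s$ and $t$ give surjections $O_s\to A_1$ and $O_t\to A_1$, where $O_s$ and $O_t$ are power series rings over $O$ in $m$ variables, with
$$
O_s\ten_OA\simeq A_1\simeq O_t\ten_OA.
$$
Both are minimal presentations of $A_1$ over $\L$, so there is an isomorphism $O_s\cong O_t$ compatible with the maps to $A_1$. For $\rho:A_1\to B$, this gives
$$
C_{iu}\simeq B\ten_{O_s}A_1\simeq B\ten_{O_t}A_1\simeq C_{iu'},
$$
compatibly with the maps to $B$. The canonical point of $R$ with values in this algebra identifies the two points of $X$, and restricts to $\rho$ over $B$. We thus have a path $e(\rho)$ from $u$ to $u'$ in $\cE^+(B)$, lying over $\rho$ and natural in $B$. Its image in $\cE^+(k)$ is a loop independent of $\rho$. Hence $e(\id_{u'})^{-1}e(\rho)$ has null-homotopic image in $\cE^+(k)$, and gives the required path in $X_1(B)$.

\smallskip
\emph{The equations.} For $y=(C,f)\in Y_1(B)$, let $J_y$ be the fibre of $B\to C$. Over $k$ this is $J_0=k\ten_OI$. Fix a minimal set of $r$ generators for $I$, giving $\varphi_0:k^r\to J_0$. Let $\tilde Y(B)$ consist of a point $y\in Y_1(B)$ and a lift $\varphi:B^r\to J_y$ of $\varphi_0$. Since $J_y$ is connective and perfect, $\tilde Y$ is a formal moduli problem, smooth over $Y_1$ with finite-dimensional relative cohomology.

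Let $\Gamma(B)$ be the fibre of $\GL_r(B)\to\GL_r(k)$, and let $Y$ be the objectwise homotopy quotient of $\tilde Y$ by $\Gamma$. By Lemma \ref{formalQ}, $Y$ is a formal moduli problem, and its cohomology is finite-dimensional and lies in degrees $\le0$.

The fibre of $\tilde Y(B)$ over $y$ is a torsor for $\Omega^\infty(\m_B\ten_BJ_y)^r$. Every lift $\varphi$ is surjective on $\pi_0$, by Nakayama's lemma, so $\Gamma(B)$ acts transitively on the components of this fibre. Thus $Y(B)\to Y_1(B)$ has non-empty connected fibres. In particular, $\H^0(Y)\cong\H^0(Y_1)$.

Composing $\varphi$ with $J_y\to B$ gives a morphism $Y\to[\widehat\bA^r/\Gamma]$, where $\widehat\bA^r(B)=\Omega^\infty\m_B^{\oplus r}$. Define
$$
Z=Y\by_{[\widehat\bA^r/\Gamma]}B\Gamma.
$$
For $B\in\C_\L$, the space $Z(B)$ is the union of those components of $Y(B)$ on which $B\to\pi_0C$ is an isomorphism. The same condition defines $X_1(B)\subset Y_1(B)$. Hence $Z(B)\simeq Y(B)\by_{Y_1(B)}X_1(B)$, which proves (2).

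Finally, $\H^*(Z/Y)$ is $k^r$ in degree $1$. This proves (1), and gives an exact sequence
$$
0\to\H^0(Z)\to\H^0(Y)\to k^r\to\H^1(Z)\to0.
$$
By (2) we have $\dim\H^0(Z)=n$, while $\dim\H^0(Y)\le n$. Thus $\H^1(Z)\cong k^r$, proving (3).
\end{proof}

\section{Infinite-dimensional automorphism groups}\label{infinite}

In this section, $\L=k$.

\subsection{Characteristic zero}

Assume that $k$ has characteristic $0$. For an $L_\infty$-algebra $L$ and $B\in\C_k$, let $\ddef_L(B)$ be the set of Maurer--Cartan elements of $L\ten\m_B$, modulo the equivalence relation generated by Maurer--Cartan elements of $L\ten\m_B[t,dt]$. For a DGLA, this is the quotient by the gauge action. The functor $\ddef_L$ is invariant under quasi-isomorphism, and every $L_\infty$-algebra is quasi-isomorphic both to a minimal one and to a DGLA (\cite[\S 4]{Ko2}, \cite{Ma}, \cite[\S\S 3--4]{Pr}).

We will use the following theorem of \cite{LL}, which extends \cite{LLS}. If $\mathcal{G}$ is a Lie--Rinehart algebra over a commutative $k$-algebra $O$, then any free resolution
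$$
\cdots\to G_1\to G_0\xrightarrow{\ \pi\ }\mathcal{G}
$$
of $O$-modules carries a Lie $\infty$-algebroid structure, with unary bracket the given differential, for which $\pi$ preserves anchors and binary brackets.

\begin{theorem}\label{dgla}
Let $L$ be a DGLA with $n=\dim\H^1(L)$ finite. Then there is a DGLA $L'$ such that $\ddef_{L'}\cong\ddef_L$ on $\C_k$, and $\H^*(L')$ is finite-dimensional and lies in degrees $[-n,2]$. Moreover, $\dim\H^2(L')$ is the number of relations in a minimal presentation of the hull of $\ddef_L$.
\end{theorem}
\begin{proof}
Let $H$ be a minimal model for $L$, with brackets $l_j$, and let $O=k[[x_1,\ldots,x_n]]$ be the ring of formal functions on $H^1$. With the sign conventions for which the brackets are symmetric on $H^1$, set
$$
\kappa(x)=\sum_j\tfrac1{j!}\,l_j(x,\ldots,x),\qquad
\theta_h(x)=\sum_j\tfrac1{j!}\,l_{j+1}(x,\ldots,x,h)\quad(h\in H^0).
$$
Let $I\subset O$ be generated by the components of $\kappa$. By minimality, $I\subset\m_O^2$, and the vector fields $\theta_h\in\Der(O)$ vanish at the origin. Maurer--Cartan elements over $B$ are the points of $\Spf(O/I)$. A homotopy is a path $x(t)\in\m_B[t]^n$ on which $I$ vanishes, together with an expression of $dx/dt$ as an $\m_B[t]$-linear combination of the vectors $\theta_h(x(t))$.

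The $L_\infty$ identities with one input in $H^0$ and the rest in $H^1$ show that $\theta_h(I)\subset I$. Those with two inputs $h,h'\in H^0$ express $[\theta_h,\theta_{h'}]$ as the sum of two terms: the vector field associated to the $H^0$-valued series $\sum_j\frac1{j!}l_{j+2}(x,\ldots,x,h,h')$, up to sign, and a term linear in $\kappa(x)$. Since submodules of $\Der(O)$ are closed in the adic topology,
$$
\cF:=O\cdot\{\theta_h:h\in H^0\}+I\cdot\Der(O)
$$
is closed under the Lie bracket. Its elements preserve $I$ and vanish at the origin.

Choose minimal generators $f_1,\ldots,f_r$ for $I$. Let $V$ be the free $O$-module on $\eta_1,\ldots,\eta_r$, and define $f:V\to O$ by $\eta_i\mapsto f_i$. Let $\mathcal{G}$ consist of pairs $(\theta,\nabla)$, with $\theta\in\cF$ and $\nabla:V\to V$ a $k$-linear map, such that
$$
\nabla(gv)=\theta(g)v+g\nabla(v),\qquad f(\nabla v)=\theta(f(v)).
$$
This is a Lie--Rinehart algebra, and is finitely generated over $O$. It surjects onto $\cF$, because $\cF$ preserves $I$.

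Since $O$ is regular of dimension $n$, the module $\mathcal{G}$ has a resolution $G_\bullet$ of length at most $n$ by free modules of finite rank. Give it the Lie $\infty$-algebroid structure described above. This amounts to a square-zero derivation $Q$ of degree $1$ on the free graded-commutative $O$-algebra generated by the modules $G_j^\vee$ in degree $j+1$. Let $e_a$ be a basis of $G_0$, with dual basis $c^a$, and write $\pi(e_a)=(\theta_a,\nabla_a)$. Then $Qg=\sum_ac^a\theta_a(g)$ for $g\in O$.

Adjoin the $\eta_i$ as generators of degree $-1$, and set
$$
Q\eta_i=f_i+\sum_ac^a\nabla_a(\eta_i).
$$
We check that $Q^2\eta_i=0$. The terms linear in the $c^a$ cancel because $f\nabla_a=\theta_af$. The terms quadratic in the $c^a$ cancel because $\pi$ preserves brackets. The remaining terms are linear in $G_1^\vee$, and vanish because $\pi$ kills the image of $G_1$.

Completing at the augmentation ideal, we obtain a finite-dimensional $L_\infty$-algebra $M$, with
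$$
M^2=k^r,\qquad M^1=H^1,\qquad M^{-j}=G_j\ten_Ok\quad(0\le j\le n).
$$
Neither $Qx_i$ nor $Q\eta_i$ has a linear term, so $\H^1(M)=H^1$ and $\H^2(M)=k^r$.

The Maurer--Cartan elements of $M$ over $B\in\C_k$ are again the points of $\Spf(O/I)$. Homotopies are described as before, with the $\theta_a$ in place of the $\theta_h$. Both families generate $\cF$ modulo $I\cdot\Der(O)$, and $I$ vanishes along the paths in question, so the two equivalence relations agree. Hence $\ddef_M\cong\ddef_L$, and we may take $L'$ to be any DGLA quasi-isomorphic to $M$.
\end{proof}

\begin{remark}
Theorem \ref{dgla} applies in particular to deformations of isolated singularities, for which $\H^0(L)$ is usually infinite-dimensional. The negative cohomology of $L'$ records the syzygies of $\mathcal{G}$, and plays the part of the higher stabilisers in Theorem \ref{main}.
\end{remark}

\subsection{Positive characteristic}

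The previous proof works because gauge equivalence is determined by a module of vector fields, which is finitely generated. In characteristic $p$, inseparable orbit maps prevent this.

\begin{proposition}\label{charp}
Let $k$ have characteristic $p>0$. There is a deformation groupoid $\mathcal{X}$ with two-dimensional tangent space such that $\pi_0\mathcal{X}$ is not isomorphic to $\pi_0Z$ for any formal moduli problem $Z$ with finite-dimensional cohomology.
\end{proposition}
\begin{proof}
Let $P=\Spf k[[x,y]]$, and let the additive group $G(B)=\prod_{j\ge1}\m_B$ act on $P(B)$ by
$$
(\beta_j)\cdot(x,y)=\Bigl(x,\ y+\sum_{j\ge1}x^{p^{j-1}}\beta_j^{p^j}\Bigr).
$$
The sum is finite because $x$ is nilpotent. Since $G$ is smooth and left exact, the quotient $\mathcal{X}=[P/G]$ is a deformation groupoid. The action is trivial over the dual numbers, so the tangent space is two-dimensional.

Suppose that $Z$ exists. The map $P\to\pi_0Z$ on $\C_k$ lifts to a morphism $P\to Z$, by lifting successively over the quotients $k[[x,y]]/(x,y)^N$. The formal moduli problem $P\by_ZP$ has finite-dimensional tangent space, so $\pi_0(P\by_ZP)$ has a Noetherian hull $D$, by \cite{Sch}. Thus we have two points of $P$ over $D$ which are equivalent over every Artinian quotient of $D$. Moreover, every pair of equivalent points over any $B\in\C_k$ is induced from this pair by a map $D\to B$.

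Given $q\ge1$, take $B=k[x,b_1,\ldots,b_q]/(x,b_1,\ldots,b_q)^N$ with $N>2p^q$, and set
$$
z=\sum_{j=1}^qx^{p^{j-1}}b_j^{p^j}.
$$
The points $(x,0)$ and $(x,z)$ are equivalent, so are induced by some $\psi:D\to B$. They are then already equivalent over $\psi(D)$, so
$$
z=\sum_{j\ge1}x^{p^{j-1}}\beta_j^{p^j}\qquad\text{with }\beta_j\in\psi(\m_D).
$$
In every monomial of the $j$th summand, the exponent of $x$ has $p$-adic valuation exactly $j-1$. Comparing coefficients of $x^{p^{j-1}}b_l^{p^j}$ therefore shows that $\beta_j\equiv b_j$ modulo $(x)+\m_B^2$ for $j\le q$. Hence $\dim\m_D/\m_D^2\ge q$ for every $q$, which is a contradiction.
\end{proof}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{AMS}

\bibitem[AMS]{AMS} M. Abouzaid, M. McLean and I. Smith. Complex cobordism, Hamiltonian loops and global Kuranishi charts. arXiv:2110.14320.

\bibitem[Av]{Av} L. L. Avramov. Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology. \emph{Ann. of Math.} 150 (1999), 455--487.

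\bibitem[BF]{BF} K. Behrend and B. Fantechi. The intrinsic normal cone. \emph{Invent. Math.} 128 (1997), 45--88.

\bibitem[CFK]{CFK} I. Ciocan-Fontanine and M. Kapranov. Derived Quot schemes. \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 403--440.

\bibitem[HHR]{HHR} B. Hennion, J. Holstein and M. Robalo. Gluing invariants of Donaldson--Thomas type, Part I: the Darboux stack. arXiv:2407.08471.

\bibitem[HLP]{HLP} D. Halpern-Leistner and A. Preygel. Mapping stacks and categorical notions of properness. \emph{Compos. Math.} 159 (2023), 530--589.

\bibitem[KR]{KR} A. A. Khan and D. Rydh. Virtual Cartier divisors and blow-ups. arXiv:1802.05702.

\bibitem[Ko1]{Ko1} M. Kontsevich. Enumeration of rational curves via torus actions. In \emph{The moduli space of curves}, Progr. Math. 129, Birkh\"auser, 1995, 335--368.

\bibitem[Ko2]{Ko2} M. Kontsevich. Deformation quantization of Poisson manifolds. \emph{Lett. Math. Phys.} 66 (2003), 157--216.

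\bibitem[LL]{LL} C. Laurent-Gengoux and R. Louis. Lie--Rinehart algebras $\simeq$ acyclic Lie $\infty$-algebroids. \emph{J. Algebra} 594 (2022), 1--53.

\bibitem[LLS]{LLS} C. Laurent-Gengoux, S. Lavau and T. Strobl. The universal Lie $\infty$-algebroid of a singular foliation. \emph{Doc. Math.} 25 (2020), 1571--1652.

\bibitem[Lu]{Lu} J. Lurie. \emph{Derived algebraic geometry X: formal moduli problems}. 2011.

\bibitem[Ma]{Ma} M. Manetti. Extended deformation functors. \emph{Int. Math. Res. Not.} 2002, no. 14, 719--756.

\bibitem[Pr]{Pr} J. P. Pridham. Unifying derived deformation theories. \emph{Adv. Math.} 224 (2010), 772--826.

\bibitem[Sch]{Sch} M. Schlessinger. Functors of Artin rings. \emph{Trans. Amer. Math. Soc.} 130 (1968), 208--222.

\bibitem[St]{St} The Stacks Project Authors. \emph{The Stacks Project}.

\bibitem[To]{To} B. Totaro. The resolution property for schemes and stacks. \emph{J. Reine Angew. Math.} 577 (2004), 1--22.

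\bibitem[TV]{TV} B. To\"en and G. Vezzosi. Homotopical algebraic geometry II: geometric stacks and applications. \emph{Mem. Amer. Math. Soc.} 193 (2008), no. 902.

\end{thebibliography}
\end{document}
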